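\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\newtheorem{rk}[tm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\io}{\int_\Omega}

\begin{document}

\title{Logistic damping of any strength prevents blow-up in a parabolic-parabolic chemotaxis model with singular sensitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic-parabolic chemotaxis system
$$
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)+u(a-bu),& x\in\Om,\\
v_t=d\Delta v-\lambda v+\mu u,& x\in\Om,
\end{cases}
$$
under Neumann boundary conditions in a smooth bounded domain $\Om\subset\R^N$. We prove that all positive classical solutions are global, in every dimension and for all positive $\chi,a,b,d,\lambda,\mu$. This was known for $N=2$, and in every dimension for the parabolic-elliptic simplification. The result remains true when $\chi/v$ is replaced by any smooth sensitivity $S(v)$ which tends to zero as $v\to\infty$. If in addition
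$$
4ad>\lambda\limsup_{s\to0}s^2S(s)^2,
$$
then all solutions are eventually bounded above and below by positive constants independent of the initial functions. For $S(v)=\chi v^{-k}$ with $0<k<1$, and for $S(v)=\chi(1+v)^{-k}$ with $k>0$, this places no restriction on the parameters. The proof applies a differential inequality for $u+\kappa|\nabla v|^2$ on the set where $v$ is large, and shows that $u$ cannot concentrate on the set where $v$ is bounded.
\end{abstract}

\section{Introduction and statements of the main results}

Many cells steer their motion by a chemical which they secrete themselves. The standard description of this process is due to Keller and Segel \cite{KS1,KS2}; see \cite{BBTW} for a survey. The response of a cell to a given gradient usually weakens as the concentration of the chemical rises. According to the Weber--Fechner law, for instance, cells respond to the gradient of the logarithm of the concentration.

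In this paper we consider the model
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\nabla\cdot(uS(v)\nabla v)+u(a-bu),& x\in\Om,\\
v_t=d\Delta v-\lambda v+\mu u,& x\in\Om,\\
\p_\nu u=\p_\nu v=0,& x\in\p\Om,
\end{cases}
\end{equation}
where $\Om\subset\R^N$, $N\ge2$, is a smooth bounded domain with outer normal $\nu$, and $a,b,d,\lambda,\mu>0$. Here $u$ is the cell density and $v$ is the concentration of the signal. The cells reproduce at rate $a$ and die from crowding at rate $bu$. The function $S\in C^2((0,\infty))$ is the chemotactic sensitivity, and the Weber--Fechner law gives the singular sensitivity $S(v)=\chi/v$. A basic question is whether death from crowding rules out finite-time blow-up.

For constant sensitivity $S\equiv\chi$, the answer is positive when $N=2$ \cite{OTYM}, and when $N\ge3$ and $b$ is large (see \cite{Win10}, and \cite{Jiang} for a recent explicit criterion). For small $b$, blow-up does occur in a parabolic-elliptic version of the model in high dimensions \cite{Fuest}.

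For $S(v)=\chi/v$, much is known about the parabolic-elliptic system
\begin{equation}\label{pe}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot\big(\frac uv\nabla v\big)+u(a-bu),& x\in\Om,\\
0=\Delta v-\lambda v+\mu u,& x\in\Om,\\
\p_\nu u=\p_\nu v=0,& x\in\p\Om.
\end{cases}
\end{equation}
If $a=b=0$, $N\ge3$ and $\chi>\frac{2N}{N-2}$, there are radial solutions which blow up in finite time \cite{NS}. For $a,b>0$ and $N=2$, Fujie, Winkler and Yokota \cite{FWY} proved that all solutions are global. With $\lambda=\mu=1$, they also proved boundedness when
\begin{equation}\label{fwy}
a>\frac{\chi^2}4\quad(0<\chi\le2),\qquad a>\chi-1\quad(\chi>2).
\end{equation}
Kurt and Shen \cite{KuSh} then showed that the solutions of \eqref{pe} are global in every dimension and for all $\chi,a,b>0$.

For the parabolic-parabolic system \eqref{main} with $S(v)=\chi/v$, global existence for $N=2$ was proved in \cite{AOTYM}. Zhao and Zheng \cite{ZZ17} obtained boundedness for $N=2$ and $d=\lambda=\mu=1$ under \eqref{fwy}. For $N\ge3$, the results on classical solutions that we know of restrict the parameters, for example to small $\chi$ (see \cite{Zhao}, and \cite{Win11} for $a=b=0$). Beyond such restrictions, generalized solutions have been constructed \cite{DWZ,ZZ19}. The situation is similar for the weakly singular sensitivity $S(v)=\chi v^{-k}$, $0<k<1$. There, boundedness is known for $N=2$, and for $N\ge3$ when $b$ is large; see the account in \cite{LeCh}. To our knowledge, it has remained open whether the theorem of Kurt and Shen holds for the parabolic-parabolic system in any dimension $N\ge3$.

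We show that it holds in all dimensions. Our starting point is an inequality which Shen and Xue \cite[Lemma 3.1]{ShXu} used to determine spreading speeds on $\R^N$, and which has its origin in \cite{Win10}. If $S\equiv\chi$ and $d=1$, then
\begin{equation}\label{sx}
w=u+\frac{\chi}{2\mu}|\nabla v|^2\quad\text{satisfies}\quad
w_t\le\Delta w+aw-\Big(b-\frac{N\mu\chi}4\Big)u^2 .
\end{equation}
The computation behind \eqref{sx} is pointwise, so it only involves the size of the sensitivity at the point considered. Suppose now that
\begin{equation}\label{decay}
\lim_{s\to\infty}S(s)=0 .
\end{equation}
Then, however small $b$ is, the condition $b>\frac{N\mu}4|S(v)|$ holds wherever $v$ exceeds some level $K$. The problem is thereby reduced to the set $\{v\le K\}$. On that set the damping may be arbitrarily weak compared with the chemotaxis, and we bound $u$ there by a separate local argument.

We consider initial functions satisfying
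\begin{equation}\label{data}
u_0\in C(\bar\Om),\quad u_0\ge0,\quad u_0\not\equiv0,\qquad
v_0\in W^{1,\infty}(\Om),\quad \min_{\bar\Om}v_0>0,
\end{equation}
and we write $\|\cdot\|_\infty$ for the norm of $L^\infty(\Om)$. The comparison principle gives
\begin{equation}\label{vlow}
v(x,t)\ge e^{-\lambda t}\min_{\bar\Om}v_0 ,
\end{equation}
so a singularity of $S$ at zero is not reached in finite time. The following local theory is therefore standard (see \cite[Lemma 3.1]{BBTW} and \cite{Win10,Win11}).

\begin{prop}\label{local}
Assume \eqref{data}. There are a maximal $\Tm\in(0,\infty]$ and a unique solution of \eqref{main} with initial value $(u_0,v_0)$ such that
$$
u,v\in C(\bar\Om\times[0,\Tm))\cap C^{2,1}(\bar\Om\times(0,\Tm)),\qquad
v\in L^\infty_{\rm loc}([0,\Tm);W^{1,N+1}(\Om)).
$$
Both components are positive on $\bar\Om\times(0,\Tm)$. If $\Tm<\infty$, then $\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}}$ is unbounded as $t\uparrow\Tm$.
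\end{prop}

From now on $(u,v)$ denotes this solution. We prove three theorems. In each of them $N$, $\Om$ and $b>0$ are arbitrary.

\begin{tm}\label{T1}
Assume \eqref{decay} and \eqref{data}.
\begin{itemize}
\item[(1)] The solution is global, that is, $\Tm=\infty$.
\item[(2)] If $\liminf_{t\to\infty}\io u(x,t)\,dx>0$, then $u$ and $v$ are bounded on $\bar\Om\times[0,\infty)$.
\end{itemize}
\end{tm}

\begin{tm}\label{T2}
Assume \eqref{decay} and one of the following conditions.
\begin{itemize}
\item[(H1)] $4ad>\lambda\chi_0^2$, where $\chi_0=\limsup_{s\to0}s|S(s)|$.
\item[(H2)] $S(s)=\chi/s$ with $\chi>2$, $d=1$, and $a>\lambda(\chi-1)$.
\end{itemize}
Then there are constants $0<m_*<M_*$ such that, for every $(u_0,v_0)$ satisfying \eqref{data} and some $T=T(u_0,v_0)$,
$$
m_*\le u(x,t)\le M_*,\qquad m_*\le v(x,t)\le M_*\qquad\forall\,x\in\bar\Om,\ t\ge T.
$$
\end{tm}

\begin{tm}\label{T3}
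Let $S\in C^2((0,\infty))$ be arbitrary and assume \eqref{data}. If $v$ is bounded on $\bar\Om\times[0,\Tm)$, then $\Tm=\infty$. If moreover {\rm(H1)} holds, then $u$ is bounded as well.
\end{tm}

Some comments on these results are in order.

\begin{rk}
\begin{itemize}
\item[(1)] Theorem \ref{T1} (1) applies to $S(v)=\chi v^{-k}$ and $S(v)=\chi(1+v)^{-k}$ for all $k>0$ and $\chi\in\R$. The case $S(v)=\chi/v$ answers the question above. We do not assume a sign, monotonicity or a rate of decay for $S$, nor convexity of $\Om$.

\item[(2)] For $S(v)=\chi/v$ and $d=\lambda=\mu=1$, Theorem \ref{T2} gives boundedness under \eqref{fwy}. Thus the planar result of \cite{ZZ17} holds in every dimension. For $\chi v^{-k}$ with $0<k<1$, and for $\chi(1+v)^{-k}$, we have $\chi_0=0$. Then {\rm(H1)} always holds, and largeness of $b$ is no longer needed.

\item[(3)] Theorem \ref{T3} covers the minimal model $S\equiv\chi$. There the usual extensibility criterion is a bound for $u$ in $L^p(\Om)$ with $p>N/2$ (see \cite{BBTW}). Such a bound implies that $v$ is bounded, so Theorem \ref{T3} asks for less.

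\item[(4)] We do not decide whether the global solutions of Theorem \ref{T1} are bounded when {\rm(H1)} and {\rm(H2)} both fail. By Theorem \ref{T1} (2), a solution can be unbounded only if its mass tends to zero along a sequence of times.
\end{itemize}
\end{rk}

In section 2 we bound $u$ on the sets $\{v\le K\}$. In section 3 we adapt \eqref{sx} to system \eqref{main} and prove Theorem \ref{T1}. Section 4 contains the proofs of Theorems \ref{T2} and \ref{T3}.

\section{Bounds of the density where the signal is bounded}

This section shows that an upper bound for $v$ at a single point gives an upper bound for $u$ at that point. We follow scale-invariant averages of $u$ over shrinking cylinders, in the spirit of the partial regularity theory of Caffarelli, Kohn and Nirenberg \cite{CKN} and of its treatment by parabolic Riesz potentials \cite{OL}. Condition \eqref{decay} is assumed in sections 2 and 3.

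\subsection{Preliminary lemmas}

Let $\Gamma(x,y,t)$ be the Neumann heat kernel of $\Om$. It is symmetric in $x$ and $y$. There are $c,C>0$ such that, for $x,y\in\bar\Om$ and $0<t\le\max\{1,d\}$,
\begin{equation}\label{kernel}
\begin{gathered}
c\,t^{-\frac N2}e^{-C|x-y|^2/t}\le\Gamma(x,y,t)\le Ct^{-\frac N2},\\
|\nabla_x\Gamma(x,y,t)|+|\nabla_y\Gamma(x,y,t)|\le Ct^{-\frac{N+1}2}e^{-c|x-y|^2/t}.
\end{gathered}
\end{equation}
See \cite{Mora} for the upper bounds and \cite{ChKa} for the lower bound.

\begin{lem}\label{basic}
\begin{itemize}
\item[(1)] For every $t_1\in(0,\Tm)$ there is $M>0$ such that
\begin{equation}\label{M}
\io\big(u+v^2+|\nabla v|^2\big)(\cdot,t)+\int_t^{\min\{t+1,\Tm\}}\!\!\io u^2\le M\qquad\forall\,t\in[t_1,\Tm).
\end{equation}
If $\Tm=\infty$ and $t_1$ is large, one may take for $M$ a constant $M_0$ independent of $(u_0,v_0)$.
\item[(2)] There is $c_0>0$, independent of $(u_0,v_0)$, such that
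\begin{equation}\label{vmass}
\min_{\bar\Om}v(\cdot,t)\ge c_0\io u(\cdot,t)\qquad\forall\,t\in[1,\Tm).
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
(1) Integrate the first equation, and test the second with $v$ and with $-\Delta v$. Young's inequality gives
\begin{align}
\frac d{dt}\io u&=a\io u-b\io u^2,\label{mass}\\
\frac d{dt}\io v^2&\le-2d\io|\nabla v|^2-\lambda\io v^2+\frac{\mu^2}\lambda\io u^2,\label{v2}\\
\frac d{dt}\io|\nabla v|^2&\le-2\lambda\io|\nabla v|^2+\frac{\mu^2}{2d}\io u^2.\notag
\end{align}
Define $\kappa_0$ by $\kappa_0(\frac{\mu^2}\lambda+\frac{\mu^2}{2d})=\frac b2$. Then $y=\io(u+\kappa_0v^2+\kappa_0|\nabla v|^2)$ satisfies
$$
y'+\lambda y+\frac b4\io u^2\le\io\Big((a+\lambda)u-\frac b4u^2\Big)\le\frac{(a+\lambda)^2|\Om|}b .
$$
Both assertions follow by integration.

(2) By \eqref{mass}, $\io u(\cdot,s)\ge e^{-a}\io u(\cdot,t)$ for $s\in[t-1,t]$. By Duhamel's formula,
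$$
v(x,t)\ge\mu e^{-\lambda}\int_{t-1}^{t-1/2}\io\Gamma(x,y,d(t-s))u(y,s)\,dy\,ds .
$$
By \eqref{kernel}, the kernel in this integral has a positive lower bound.
\end{proof}

Fix a smooth function $\psi:\R\to[0,1]$ with $\psi=1$ on $(-\infty,1]$ and $\psi=0$ on $[2,\infty)$.

\begin{lem}\label{cutoff}
There are $\rho_\Om\in(0,1]$ and $C>0$ with the following property. For $x_0\in\bar\Om$ and $0<\rho\le\rho_\Om$, there is $\phi\in C^2(\bar\Om;[0,1])$ which equals $1$ on $\Om\cap B_\rho(x_0)$, vanishes outside $B_{16\rho}(x_0)$, and satisfies
$$
\p_\nu\phi=0\ \text{ on }\p\Om,\qquad \rho|\nabla\phi|+\rho^2|D^2\phi|\le C .
$$
\end{lem}

\begin{proof}
If ${\rm dist}(x_0,\p\Om)>2\rho$, take $\phi(x)=\psi(|x-x_0|/\rho)$. Otherwise take
$$
\phi(x)=\psi\Big(\frac{{\rm dist}(x,\p\Om)}{3\rho}\Big)\,\psi\Big(\frac{|\pi(x)-x_0|}{4\rho}\Big),
$$
where $\pi$ is the nearest-point projection onto $\p\Om$. We choose $\rho_\Om$ so small that $\pi$ and the distance are smooth within distance $7\rho_\Om$ of $\p\Om$. Then $\phi=1$ for $|x-x_0|\le\rho$ and $\phi=0$ for $|x-x_0|\ge14\rho$. Near $\p\Om$, the first factor equals $1$ and the second is constant along normals.
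\end{proof}

Until the end of subsection 3.1 we work in the following setting. We are given $t_1\in(0,\Tm)$ and $M,\delta>0$ such that \eqref{M} holds and
\begin{equation}\label{delta}
v\ge\delta\quad\text{on }\bar\Om\times[t_1,\Tm).
\end{equation}
We fix $\rho_0\in(0,\rho_\Om]$ with $t_1+2\rho_0^2<\Tm$. Constants $c,C$ may depend on $\Om$, $S$, the coefficients in \eqref{main}, and $M,\delta,\rho_0$. Dependence on a further parameter $K$ or $n$ is shown by a subscript. By \eqref{decay} and \eqref{delta}, we have $|S(v)|\le C$ for $t\ge t_1$. The goal of this section is the following estimate.

\begin{prop}\label{key}
For every $K>0$ there is $C_K$ such that, for all $x_0\in\bar\Om$ and $t_0\in[t_1+\rho_0^2,\Tm)$,
$$
v(x_0,t_0)\le K\quad\Longrightarrow\quad u(x_0,t_0)\le C_K .
$$
\end{prop}

\subsection{Estimates on shrinking cylinders}

Fix $x_0\in\bar\Om$ and $t_0\in[t_1+\rho_0^2,\Tm)$. No constant below depends on this point. Put $\rho_j=16^{-j}\rho_0$ and
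$$
Q_0=\Om\times(t_0-\rho_0^2,t_0),\qquad
Q_j=(\Om\cap B_{\rho_j}(x_0))\times(t_0-\rho_j^2,t_0)\quad(j\ge1).
$$
Then $c\rho_j^{N+2}\le|Q_j|\le C\rho_j^{N+2}$ for all $j\ge0$. We write
$$
[f]_{r,j}=\Big(\rho_j^{-N-2}\int_{Q_j}|f|^r\Big)^{1/r},
$$
so that $[f]_{r_1,j}\le C[f]_{r_2,j}$ for $r_1\le r_2$. For $X=(x,t)$, let $\|X\|=\max\{|x|,|t|^{1/2}\}$ and
$$
If(X)=\int_{Q_0}\frac{f(Y)}{\|X-Y\|^{N+1}}\,dY .
$$

\begin{lem}\label{pot}
\begin{itemize}
\item[(1)] On $\overline{Q_1}$,
\begin{equation}\label{duh}
u\le C+C\,I(u|\nabla v|),\qquad |\nabla v|\le C+C\,Iu .
\end{equation}
\item[(2)] Let $1\le r_1\le r_2<\infty$ be fixed with $\frac1{r_1}-\frac1{r_2}<\frac1{N+2}$. Then, for $f\ge0$ and $j\ge1$,
$$
[If]_{r_2,j}\le C\sum_{i=0}^{j-1}\rho_i[f]_{r_1,i}.
$$
\end{itemize}
\end{lem}

\begin{proof}
(1) Let $s_0=t_0-\rho_0^2$. In Duhamel's formula for $u$, we drop the term $-bu^2$ and integrate by parts, using $\p_\nu v=0$. This gives
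\begin{align*}
u(x,t)\le{}& e^{a(t-s_0)}\io\Gamma(x,y,t-s_0)u(y,s_0)\,dy\\
&+\int_{s_0}^te^{a(t-s)}\io\nabla_y\Gamma(x,y,t-s)\cdot(uS(v)\nabla v)(y,s)\,dy\,ds .
\end{align*}
Similarly,
$$
|\nabla v(x,t)|\le\io|\nabla_x\Gamma(x,y,d(t-s_0))|\,v(y,s_0)\,dy
+\mu\int_{s_0}^t\io|\nabla_x\Gamma(x,y,d(t-s))|\,u(y,s)\,dy\,ds .
$$
On $\overline{Q_1}$ we have $\rho_0^2/2\le t-s_0\le1$. Hence the first term in each formula is bounded, by \eqref{kernel} and \eqref{M}. The kernels in the second terms are at most $C\|(x-y,t-s)\|^{-N-1}$.

(2) Split $Q_0$ into $Q_{j-1}$ and the sets $Q_i\setminus Q_{i+1}$, $0\le i\le j-2$. Let $X\in Q_j$. For $Y\in Q_i\setminus Q_{i+1}$ we have $\|X-Y\|\ge\rho_{i+1}-\rho_j\ge\rho_{i+1}/2$. So this set contributes at most $C\rho_i[f]_{1,i}\le C\rho_i[f]_{r_1,i}$ to $If(X)$.

For $Y\in Q_{j-1}$ we have $\|X-Y\|\le C\rho_{j-1}$. Let $\frac1{r_3}=1-\frac1{r_1}+\frac1{r_2}$, so that $(N+1)r_3<N+2$. The $L^{r_3}$ norm of $\|X\|^{-N-1}$ over $\{\|X\|\le C\rho_{j-1}\}$ is a constant times $\rho_{j-1}^{1-(N+2)(1/r_1-1/r_2)}$. By Young's convolution inequality, $Q_{j-1}$ contributes at most $C\rho_{j-1}[f]_{r_1,j-1}$ to $[If]_{r_2,j}$.
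\end{proof}

We now fix the exponents
$$
\theta=\frac1{N+3},\qquad \frac1r=\frac{1+\theta}2,\qquad\frac1{r'}=\frac{1-\theta}2,
$$
and define, for $j\ge0$,
$$
E_j=\rho_j^2[u]_{1,j},\qquad A_j=\rho_j^2[u]_{2,j},\qquad
\sigma_j=1+\sum_{i=0}^{j-1}\rho_i[u]_{r,i}.
$$
The quantities $E_j$ and $A_j$ are invariant under parabolic scaling. Since $\frac1r-\frac1{r'}=\theta<\frac1{N+2}$, Lemma \ref{pot} gives
\begin{equation}\label{grad}
[\nabla v]_{r',j}\le C\sigma_j\qquad\forall\,j\ge1 .
\end{equation}

\begin{lem}\label{cacc}
For all $j\ge1$ and $\ell>0$,
\begin{align}
A_j^2&\le CE_{j-1}+C\rho_{j-1}^3[uS(v)\nabla v]_{1,j-1},\label{c1}\\
\rho_j[\nabla(\ell-v)_+]_{2,j}&\le C\ell.\label{c2}
\end{align}
\end{lem}

\begin{proof}
Let $\zeta(x,t)=\phi(x)\psi((t_0-t)/\rho_j^2)$, where $\phi$ is given by Lemma \ref{cutoff} with $\rho=\rho_j$. Then $\zeta=1$ on $Q_j$, and $\zeta=0$ on $Q_0\setminus Q_{j-1}$ and for $t\le t_0-2\rho_j^2$. Also $\p_\nu\zeta=0$. Testing the first equation with $\zeta$ gives
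$$
\io(u\zeta)(\cdot,t_0)+b\int_{Q_0}u^2\zeta
=\int_{Q_0}u(\zeta_t+\Delta\zeta+a\zeta)+\int_{Q_0}uS(v)\nabla v\cdot\nabla\zeta .
$$
We multiply by $\rho_j^{2-N}$ and obtain \eqref{c1}.

Next, let $h=(\ell-v)_+$ and test the second equation with $-h\zeta^2$. Since $u\ge0$, $h\le\ell$ and $vh\le\ell^2$, Young's inequality gives
$$
\frac d2\int_{Q_0}\zeta^2|\nabla h|^2\le\ell^2\int_{Q_0}\big(2d|\nabla\zeta|^2+\zeta|\zeta_t|+\lambda\zeta^2\big)\le C\ell^2\rho_j^N .
$$
This is \eqref{c2}.
\end{proof}

The decay of $S$ now yields a scale-invariant bound at every point and at every scale.

\begin{lem}\label{morrey}
$E_j+A_j\le C$ for all $j\ge0$.
\end{lem}

\begin{proof}
Since $u$ is continuous on $\overline{Q_0}$, the number $A=\sup_jA_j$ is finite. As $r<2$,
$$
\rho_j\sigma_j\le\rho_j+C\sum_{i=0}^{j-1}\frac{\rho_j}{\rho_i}A_i\le C(1+A).
$$
Let $\ep\in(0,1)$, and choose $\ell=\ell(\ep)\ge1$ such that $|S|\le\ep$ on $[\ell,\infty)$. Then
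$$
|S(v)\nabla v|\le\ep|\nabla v|+C|\nabla(\ell-v)_+|\quad\text{a.e. in }Q_0 .
$$
As $r'>2$, \eqref{grad} and \eqref{c2} give $\rho_j[S(v)\nabla v]_{2,j}\le C(\ep A+\ell)$ for $j\ge1$. By \eqref{c1}, the Cauchy--Schwarz inequality and $E_j\le CA_j$, it follows that
$$
A_{j+1}^2\le CA(\ep A+\ell)\qquad\forall\,j\ge1 .
$$
Moreover $A_0+A_1\le C$ by \eqref{M}. Hence $A^2\le C+C\ep A^2+C\ell A$, where $C$ does not depend on $\ep$. Choosing $\ep$ with $C\ep\le\frac12$ proves the lemma.
\end{proof}

The next lemma shows that $\sigma_j$ can grow appreciably only at scales where $E_j$ is not small.

\begin{lem}\label{growth}
For all $j\ge1$,
\begin{equation}\label{gr}
E_j\le C\rho_j^2\sigma_j^2,\qquad \sigma_{j+1}\le\big(1+CE_j^{\theta/2}\big)\sigma_j .
\end{equation}
\end{lem}

\begin{proof}
For $i\ge1$, H\"older's inequality and \eqref{grad} give
$$
\rho_i[u\nabla v]_{1,i}\le\rho_i[u]_{r,i}[\nabla v]_{r',i}\le C(\sigma_{i+1}-\sigma_i)\sigma_i\le C(\sigma_{i+1}^2-\sigma_i^2).
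$$
Also $[u\nabla v]_{1,0}\le C$ by \eqref{M}. Summing over $i$, we get
\begin{equation}\label{flux}
\sum_{i=0}^{j-1}\rho_i[u\nabla v]_{1,i}\le C\sigma_j^2 .
\end{equation}
Lemma \ref{pot} with $r_1=r_2=1$ now gives $[u]_{1,j}\le C\sigma_j^2$. This is the first inequality in \eqref{gr}. By \eqref{M}, it holds for $j=0$ too.

Inserting this inequality and \eqref{flux} into \eqref{c1}, we find $A_j\le C\rho_j\sigma_j$. Since $\frac1r=\theta+\frac{1-\theta}2$, interpolation between $L^1$ and $L^2$ yields
$$
\sigma_{j+1}-\sigma_j=\rho_j[u]_{r,j}\le\rho_j^{-1}E_j^\theta A_j^{1-\theta}
\le C\rho_j^{-1}E_j^{\theta/2}(\rho_j\sigma_j)^\theta(\rho_j\sigma_j)^{1-\theta}=CE_j^{\theta/2}\sigma_j .
$$
This is the second inequality.
\end{proof}

\subsection{Proof of Proposition \ref{key}}

\begin{proof}[Proof of Proposition \ref{key}]
Suppose that $v(x_0,t_0)\le K$. We first show that $E_j$ is small at all but a controlled number of scales. Fix an integer $n\ge1$ and set
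$$
R_j=\{(y,s)\in Q_j\,|\,t_0-s\ge\rho_{j+n}^2\},\qquad j\ge1 .
$$
By \eqref{kernel}, $\Gamma(x_0,y,d(t_0-s))\ge c_n\rho_j^{-N}$ on $R_j$. Every point belongs to at most $n$ of the sets $R_j$. Duhamel's formula for $v$ therefore gives
$$
K\ge\mu e^{-\lambda}\int_{Q_0}\Gamma(x_0,y,d(t_0-s))u(y,s)\,dy\,ds
\ge\frac{\mu e^{-\lambda}c_n}n\sum_{j\ge1}\rho_j^{-N}\int_{R_j}u .
$$
On the remaining thin slab, the Cauchy--Schwarz inequality and Lemma \ref{morrey} give
$$
\rho_j^{-N}\int_{Q_j\setminus R_j}u\le C\frac{\rho_{j+n}}{\rho_j}A_j\le C\,16^{-n}.
$$
Given $\eta>0$, choose $n$ so that the last bound is at most $\eta/2$. Since $E_j=\rho_j^{-N}\int_{Q_j}u$, we conclude that
\begin{equation}\label{count}
\#\{j\ge1\,|\,E_j>\eta\}\le C_nK/\eta .
\end{equation}

Next, fix $\eta$ so that $C\eta^{\theta/2}\le1$, where $C$ is the constant in \eqref{gr}. If $E_j\le\eta$, then $\sigma_{j+1}\le2\sigma_j$. For the other indices, $\sigma_{j+1}\le C\sigma_j$ by Lemma \ref{morrey}. Since $\sigma_1\le C$, \eqref{count} implies $\sigma_j\le C_K2^j$ for all $j\ge1$.

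The first inequality in \eqref{gr} then gives $E_j\le C_K64^{-j}$. Using the second inequality once more, we obtain
$$
\sigma_j\le\sigma_1\prod_{i\ge1}\big(1+C_K8^{-\theta i}\big)\le C_K\qquad\forall\,j\ge1 .
$$
Hence $|Q_j|^{-1}\int_{Q_j}u\le C\sigma_j^2\le C_K$ for all $j\ge1$. Letting $j\to\infty$ gives $u(x_0,t_0)\le C_K$.
\end{proof}

\section{Global existence}

Here we combine Proposition \ref{key} with a version of \eqref{sx} which allows variable $S$, arbitrary $d$, and nonconvex $\Om$.

\subsection{Preliminary lemmas}

For $\kappa>0$, let
$$
q=\kappa|\nabla v|^2,\qquad w=u+q,\qquad H=w^p+\Lambda(u^p+q^p),
$$
where $p=2N+6$ and $\Lambda=2^{p-2}(1+d)^2/d$. The terms with $\Lambda$ compensate for the different diffusion rates of $u$ and $q$. Polynomial functionals of $u$ and $|\nabla v|^2$ were used for this purpose in \cite{Win10}. We also set
$$
D=\io w^{p-2}\big(|\nabla u|^2+d|\nabla q|^2\big).
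$$

\begin{lem}\label{wlemma}
There is $C_*>0$, independent of $\kappa$ and of the solution, such that for $0<t<\Tm$,
\begin{equation}\label{Hineq}
\frac d{dt}\io H+D\le\io\Big(C_*\kappa+C_*\frac{S(v)^2}\kappa-b\Big)u^2w^{p-1}
+C_*\io w^p+C_*\int_{\p\Om}w^p .
\end{equation}
\end{lem}

\begin{proof}
In this proof, constants depend only on $\Om,a,d,\mu$. By Schauder theory, $\nabla v\in C^{2,1}(\bar\Om\times(0,\Tm))$. The second equation gives
$$
q_t=d\Delta q-2d\kappa|D^2v|^2-2\lambda q+2\kappa\mu\nabla\cdot(u\nabla v)-2\kappa\mu u\Delta v .
$$
Since $|\Delta v|\le\sqrt N|D^2v|$, it follows that
\begin{equation}\label{q}
q_t\le d\Delta q+2\kappa\mu\nabla\cdot(u\nabla v)+\frac{N\kappa\mu^2}{2d}u^2 .
\end{equation}
(When $d=1$ and $S\equiv2\kappa\mu$, adding the first equation to \eqref{q} gives \eqref{sx}.) On $\p\Om$, the condition $\p_\nu v=0$ implies $\p_\nu q\le Cq$, with $C$ determined by the curvatures of $\p\Om$; see \cite[Lemma 4.2]{MiSo}.

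Regard $H$ as a function of $(u,q)\in[0,\infty)^2$. Its derivatives $H_u$ and $H_q$ lie between $w^{p-1}$ and $Cw^{p-1}$, and its second derivatives are bounded by $Cw^{p-2}$. Moreover,
$$
\nabla H_u\cdot\nabla u+d\nabla H_q\cdot\nabla q
=p(p-1)\big(\alpha_1|\nabla u|^2+(1+d)w^{p-2}\nabla u\cdot\nabla q+\alpha_2|\nabla q|^2\big),
$$
where $\alpha_1=w^{p-2}+\Lambda u^{p-2}$ and $\alpha_2=d(w^{p-2}+\Lambda q^{p-2})$. Since $\max\{u,q\}\ge w/2$, the choice of $\Lambda$ gives $\sqrt{\alpha_1\alpha_2}\ge(1+d)w^{p-2}$. So the mixed term is at most $\frac12(\alpha_1|\nabla u|^2+\alpha_2|\nabla q|^2)$ in absolute value, and
$$
\io\big(\nabla H_u\cdot\nabla u+d\nabla H_q\cdot\nabla q\big)\ge\frac{p(p-1)}2D\ge2D .
$$

Multiply the first equation by $H_u$ and \eqref{q} by $H_q$, add, and integrate by parts. We obtain
\begin{align*}
\frac d{dt}\io H+2D\le{}&\io u\nabla v\cdot\big(S(v)\nabla H_u-2\kappa\mu\nabla H_q\big)\\
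&+(C\kappa-b)\io u^2w^{p-1}+C\io w^p+C\int_{\p\Om}w^p .
\end{align*}
By Young's inequality and $\kappa|\nabla v|^2\le w$, the first integral on the right is at most
$$
D+C\io\big(S(v)^2+\kappa^2\big)u^2|\nabla v|^2w^{p-2}\le D+C\io\Big(\frac{S(v)^2}\kappa+\kappa\Big)u^2w^{p-1}.
$$
This proves \eqref{Hineq}.
\end{proof}

\begin{lem}\label{apriori}
Assume \eqref{M} and \eqref{delta}. Then $\Tm=\infty$ and
$$
\limsup_{t\to\infty}\big(\|u(\cdot,t)\|_\infty+\|v(\cdot,t)\|_{W^{1,\infty}}\big)\le C,
$$
where $C$ depends on the solution only through $M$ and $\delta$.
\end{lem}

\begin{proof}
Take $\kappa=b/(2C_*)$. By \eqref{decay}, there is $K$ such that $|S|\le\kappa$ on $[K,\infty)$. Let $t\ge t_2:=t_1+\rho_0^2$, and consider the first integrand on the right of \eqref{Hineq}. Where $v>K$, it is nonpositive. Where $v\le K$, Proposition \ref{key} shows that it is at most $Cw^{p-1}$. Since $H\le Cw^p$, we get
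$$
\frac d{dt}\io H+\io H+D\le C+C\io w^p+C\int_{\p\Om}w^p .
$$

The embedding $H^1(\Om)\to L^2(\Om)$ and the trace map $H^1(\Om)\to L^2(\p\Om)$ are compact. Hence, for every $\ep>0$,
$$
\io f^2+\int_{\p\Om}f^2\le\ep\io|\nabla f|^2+C(\ep)\Big(\io|f|^{2/p}\Big)^p\qquad\forall\,f\in H^1(\Om).
$$
We apply this to $f=w^{p/2}$. Here $\io|\nabla f|^2\le CD$, and $\io w\le C$ by \eqref{M}. Choosing $\ep$ small gives $\frac d{dt}\io H+\io H\le C$, and so
\begin{equation}\label{wp}
\io w^p(\cdot,t)\le e^{-(t-t_2)}\io H(\cdot,t_2)+C\qquad\forall\,t\in[t_2,\Tm).
\end{equation}

Finally, let $x_0\in\bar\Om$ and $t_0\in[t_2+\rho_0^2,\Tm)$. The function $\|X\|^{-N-1}$ belongs to $L_{\rm loc}^{(N+3)/(N+2)}(\R^{N+1})$, because $(N+1)(N+3)<(N+2)^2$. Also $u(1+|\nabla v|)\le C(1+w^2)$ and $p=2(N+3)$. By \eqref{duh} and H\"older's inequality,
$$
u(x_0,t_0)+|\nabla v(x_0,t_0)|\le C+C\Big(\int_{t_0-\rho_0^2}^{t_0}\io w^p\Big)^{\frac1{N+3}} .
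$$
Together with \eqref{wp} and \eqref{M}, this bounds $\|u\|_\infty+\|v\|_{W^{1,\infty}}$ up to $\Tm$. Proposition \ref{local} then gives $\Tm=\infty$. We may now take $\rho_0=\rho_\Om$, and the bound on the upper limit follows by letting $t\to\infty$ in \eqref{wp}.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Suppose that $\Tm<\infty$, and let $t_1=\Tm/2$. Lemma \ref{basic} gives \eqref{M}. By \eqref{vlow}, \eqref{delta} holds with $\delta=e^{-\lambda\Tm}\min v_0$. Lemma \ref{apriori} then gives $\Tm=\infty$, a contradiction.

(2) By \eqref{vmass} and the assumption, \eqref{delta} holds for some $\delta>0$ and some large $t_1$. Lemma \ref{apriori} shows that the solution is bounded.
\end{proof}

\section{Boundedness and persistence}

In this section we prove Theorems \ref{T2} and \ref{T3}. All constants are now independent of $(u_0,v_0)$, but the time from which an estimate holds may depend on $(u_0,v_0)$.

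We begin with a lower bound. Under (H1), we adapt the logarithmic testing used by Tao and Winkler \cite{TaWi} for constant sensitivity. Under (H2), we use a functional from \cite{ZZ17}.

\begin{lem}\label{persist}
Under the assumptions of Theorem \ref{T2}, there are $\beta,C>0$ such that every solution satisfies
$$
Z(t):=\io(\log u+\beta\log v)\ge-C\qquad\text{for all large }t .
$$
\end{lem}

\begin{proof}
The solution is global by Theorem \ref{T1}. We consider only times $t\ge1$ for which \eqref{M} holds with $M=M_0$.

First, assume (H1). Choose $\beta\in(0,a/\lambda)$ and $\ep\in(0,1)$ with $\chi_0^2<4(1-\ep)d\beta$. Then there is $C_1>0$ such that
$$
\frac{S(s)^2}{4(1-\ep)}\le\frac{d\beta}{s^2}+C_1\qquad\forall\,s>0 .
$$
Testing the two equations with $1/u$ and $\beta/v$ gives
\begin{align*}
Z'&\ge\io\Big(|\nabla\log u|^2-S(v)\nabla v\cdot\nabla\log u+d\beta\frac{|\nabla v|^2}{v^2}\Big)+(a-\beta\lambda)|\Om|-b\io u\\
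&\ge\ep\io|\nabla\log u|^2-C_1\io|\nabla v|^2+(a-\beta\lambda)|\Om|-b\io u .
\end{align*}
Let $C_2=C_1/(2d)$ and $C_3=(1+C_2\mu^2/\lambda)/b$, and set
$$
F=Z-C_2\io v^2-C_3\io u,\qquad J=1+\io u^2+\io|\nabla\log u|^2 .
$$
By \eqref{mass} and \eqref{v2}, there are $\gamma,C_4>0$ such that
\begin{equation}\label{F}
F'\ge2\gamma J-C_4\io u .
\end{equation}

We claim that, for every $L\ge1$ and with $C$ independent of $L$,
\begin{equation}\label{claim}
Z(t)\le-(1+\beta)L|\Om|\quad\Longrightarrow\quad\io u\le\frac CLJ .
\end{equation}
Indeed, in this situation $\log v$ or $\log u$ has mean value at most $-L$. In the first case, \eqref{vmass} gives $c_0\io u\le e^{-L}$. In the second case, the inequalities of Chebyshev and Poincar\'e give
$$
|\{u>e^{-L/2}\}|\le CL^{-2}\io|\nabla\log u|^2 .
$$
Therefore
$$
\io u\le e^{-L/2}|\Om|+CL^{-1}\|u\|_{L^2(\Om)}\|\nabla\log u\|_{L^2(\Om)},
$$
and \eqref{claim} follows in both cases.

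Fix $L$ with $C_4C/L\le\gamma$, and put $L'=(1+\beta)L|\Om|+(C_2+C_3)M_0$. By \eqref{F} and \eqref{claim}, $F'\ge\gamma$ whenever $F\le-L'$. Hence $Z\ge F\ge-L'$ for all large $t$.

Next, assume (H2). Let $\beta=\chi-1$, $\alpha=1-\frac2\chi\in(0,1)$, and $f=(uv^\beta)^{-\alpha}$. Write $\xi_1=\nabla\log u$ and $\xi_2=\nabla\log v$. After integration by parts, the gradient terms in $\frac d{dt}\io f$ are
$$
-\alpha\io f\Big\{\big((\alpha+1)\xi_1+\alpha\beta\xi_2\big)\cdot(\xi_1-\chi\xi_2)+\beta\big(\alpha\xi_1+(\alpha\beta+1)\xi_2\big)\cdot\xi_2\Big\}.
$$
With our choice of $\alpha$ and $\beta$, the expression in braces equals $(\alpha+1)|\xi_1-\xi_2|^2$. Hence
$$
\frac d{dt}\io f\le-\alpha(a-\beta\lambda)\io f+\alpha\io u^{1-\alpha}v^{-\alpha\beta}\Big(b-\frac{\beta\mu}v\Big).
$$
The last integrand is nonpositive where $v\le\beta\mu/b$, and is at most $C(1+u)$ elsewhere. Since $a>\beta\lambda$, we get $\io f\le C$ for large $t$. Jensen's inequality gives $e^{-\alpha Z/|\Om|}\le|\Om|^{-1}\io f$, which completes the proof.
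\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
By Jensen's inequality,
$$
\frac{Z}{|\Om|}\le\log\Big(\frac1{|\Om|}\io u\Big)+\beta\log\Big(\frac1{|\Om|}\io v\Big).
$$
Lemma \ref{persist} and Lemma \ref{basic} (1) therefore give $\io u\ge c$ for large $t$. By \eqref{vmass}, both \eqref{M} and \eqref{delta} hold for large $t_1$, with $M$ and $\delta$ independent of $(u_0,v_0)$. Lemma \ref{apriori} yields
\begin{equation}\label{event}
v\ge\delta,\qquad u+v+|\nabla v|\le M_*\qquad\text{for all large }t,
\end{equation}
with $M_*$ independent of $(u_0,v_0)$.

It remains to bound $u$ from below. By \eqref{event} and Lemma \ref{persist}, $\io|\log u|\le C$ for large $t$. For such $t$, the field $B=S(v)\nabla v$ satisfies $|B|\le C$, and $B\cdot\nu=0$ on $\p\Om$. Moreover,
\begin{align*}
(\log u)_t&=\Delta\log u+|\nabla\log u|^2-B\cdot\nabla\log u-\nabla\cdot B+a-bu\\
&\ge\Delta\log u-\nabla\cdot B-C .
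\end{align*}
Duhamel's formula and \eqref{kernel} now give, for large $t$,
$$
\log u(x,t+1)\ge-C\io|\log u(\cdot,t)|-C\int_0^1\io|\nabla_y\Gamma(x,y,s)|\,dy\,ds-C\ge-C .
$$
This proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Suppose that $v\le K$ on $\bar\Om\times[0,\Tm)$. Then $(u,v)$ also solves \eqref{main} with $S$ replaced by $\tilde S(s)=S(s)\psi(s/K)$, which satisfies \eqref{decay}. By uniqueness, $(u,v)$ coincides on $[0,\Tm)$ with the global solution which Theorem \ref{T1} provides for $\tilde S$. Proposition \ref{local} then gives $\Tm=\infty$. If $S$ satisfies (H1), so does $\tilde S$, and $u$ is bounded by Theorem \ref{T2}.
\end{proof}

\end{document}
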